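\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\term}[1]{{\bfseries\upshape #1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\id}{id}

\title{Polyhedral models for amoebas of real semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alessandrini proved that the logarithmic limit set of a real semi-algebraic set is a polyhedral complex. We prove that the amoeba itself is polyhedral, up to a definable ambient isotopy that moves no point by more than a prescribed $\eps$. The polyhedron is unique up to a piecewise linear homeomorphism at bounded distance from the identity. The isotopy exists uniformly in families, and it exists in every polynomially bounded o-minimal structure on the multiplicative group, even when addition is not definable. Polynomial boundedness is also necessary.
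\end{abstract}

\section{Introduction}

The amoeba of a set $V\subset(\R_{>0})^n$ is its image $\Log(V)$ under the component-wise logarithm, and the logarithmic limit set is the asymptotic cone of the amoeba. For complex algebraic sets this cone is polyhedral, by the work of Bergman \cite{Be} and of Bieri and Groves \cite{BG}. The real case is due to Alessandrini \cite[thm.~3.11]{Al}: if $V$ is semi-algebraic, its logarithmic limit set is a polyhedral complex of dimension at most $\dim V$. His theorem covers the polynomially bounded o-minimal structures that are regular, meaning that they stay polynomially bounded when all real powers are added.

Much more is now known about the limit. Its polyhedrality without regularity can be deduced from the description of the value group by van den Dries \cite{Dr97}. Tropicalizations of semi-algebraic sets over valued fields are studied in \cite{AGS} and \cite{JSY}, and Baldi and Telek \cite{BT} treat all polynomially bounded structures. Mikami \cite{Mk} cuts a semi-algebraic set into pieces that resemble products near a toric boundary. The limit, however, forgets most of the topology of $V$, and even its dimension. Polyhedral descriptions of the set itself, compatible with the logarithm, are known under non-degeneracy hypotheses, as in Viro's patchworking (see \cite{Vi}, \cite{RRS}, \cite{KZ}).

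Here we show that the polyhedral structure is always present before passing to the limit. Let $V$ be definable in any polynomially bounded o-minimal structure, with field of exponents $\Lambda$, and let $\eps>0$. We construct a finite union $P$ of relatively open convex polyhedra with slopes in $\Lambda$, and a homeomorphism $h$ of $\R^n$, such that
$$\Log(V)=h(P)\qquad\mbox{and}\qquad |h(x)-x|\le\eps\ \mbox{ for all }x\in\R^n$$
(theorem \ref{thm:main}). The map $h$ is the end of an isotopy satisfying the same bound, and this isotopy is definable when it is read in $(\R_{>0})^n$. Thus every semi-algebraic set, however singular, becomes a Boolean combination of binomial inequalities after a semi-algebraic isotopy that multiplies the coordinates by factors arbitrarily close to $1$. In a definable family, the number of inequalities and their exponents are bounded independently of the parameters (theorem \ref{thm:families}). Alessandrini's theorem follows by taking the recession cones of $P$.

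We also prove that $P$ is unique up to a piecewise linear homeomorphism of $\R^n$ at bounded distance from the identity. With this equivalence, it is a complete invariant of $V$ under definable homeomorphisms of $(\R_{>0})^n$ that change the coordinates by bounded factors (corollary \ref{cor:classification}).

The natural setting for these results is an o-minimal structure on the additive group in which the amoeba lives. The addition of the original coordinates need not be definable. We obtain a dichotomy (theorem \ref{thm:dichotomy}): either such a structure defines the product of the logarithmic coordinates, and then even the limit sets can fail to be polyhedral, or all its sets are polyhedral up to an arbitrarily small isotopy.

The construction follows the plan of the usual triangulation theorem \cite[chap.~8]{Dr}, by projection and induction. There are two additional difficulties: the projection must behave well at infinity, and finitely many linear pieces must suffice on an unbounded set. The valuation theory of \cite{Dr97} and \cite{DS} is not available without a field, and we derive what we need of it from the growth dichotomy of Miller and Starchenko \cite{MiS}. Uniqueness is reduced to Shiota's o-minimal Hauptvermutung for compact polyhedra.

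In section \ref{sec:prelim} we fix the notation and state the results of o-minimality that we use. In section \ref{sec:large} we study definable sets at large scale, to find good projections and semi-linear approximations. In section \ref{sec:poly} we construct the isotopy, for single sets and for families. In section \ref{sec:unique} we prove uniqueness. In section \ref{sec:comp} we relate our models to non-archimedean amoebas, to complex varieties and to other triangulation theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some notations}

We use the norm $|x|=\max_i|x_i|$, and we write $d(x,A)$ for the distance from $x$ to $A$, with $d(x,\emptyset)=\infty$. The $r$-neighborhood of $A$ is $\{x \mid d(x,A)\le r\}$. Two sets are \term{$r$-close} if each lies in the $r$-neighborhood of the other.

The \term{asymptotic cone} of $A\subset\R^n$ is the set of limits of sequences $s(k)x(k)$ with $x(k)\in A$ and $s(k)\to0^+$. For $V\subset(\R_{>0})^n$ and $t\in(0,1)$ we put $\Am_t(V)=\Log(V)/|\log t|$, as in \cite{Al}. The \term{logarithmic limit set} $\Am_0(V)$ is the asymptotic cone of $\Log(V)$.

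Let $\Lambda$ be a subfield of $\R$. A subset of $\R^n$ is \term{$\Lambda$-semi-linear} if it is a finite Boolean combination of half-spaces $\lambda\cdot x\le c$, with $\lambda\in\Lambda^n$ and $c\in\R$. A continuous map is \term{piecewise linear} if its graph is $\R$-semi-linear; in particular it has finitely many pieces. A homeomorphism $h$ of $\R^n$ is \term{bounded} if $\sup_x|h(x)-x|<\infty$.

\subsection{O-minimal structures in logarithmic coordinates}

We refer to \cite{Dr} for monotonicity, cell decomposition, dimension and definable choice. Let $\MM$ be an o-minimal expansion of $(\R,<,+)$, with a constant for every real number. We denote by $\Lambda$ the field of the numbers $\lambda$ such that the function $x\mapsto\lambda x$ is definable on $\R$. We use three known results.

\begin{itemize}
\item[(A)] If $\MM$ does not define the multiplication of $\R$, then for every definable $f:\R\to\R$ there is $\lambda\in\Lambda$ such that $f(t)-\lambda t$ has a finite limit as $t\to+\infty$ (see \cite{MiS}). We call $\lambda$ the \term{slope} of $f$.
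\item[(B)] The expansion $(\MM,\cdot)$ by multiplication is o-minimal (see \cite{PSS}).
\item[(C)] Either all the sets definable in $\MM$ are $\R$-semi-linear, or $\MM$ defines a real closed field on an open interval $J$, with the order of $\R$ (see \cite{PS} and \cite{LP}).
\end{itemize}

We call $\MM$ \term{admissible} if it does not define the multiplication of $\R$ and it defines a field on an interval $J$ as in (C). After a translation, we suppose that the zero of this field is $0$. Its product and quotient are written $\otimes$ and $\oslash$.

The main example is the following. Let $\RR$ be a polynomially bounded o-minimal expansion of the real field. The sets $\Log(V)$, with $V\subset(\R_{>0})^n$ definable in $\RR$, are the definable sets of an o-minimal expansion $\Log\RR$ of $(\R,<,+)$. Its field $\Lambda$ is the field of exponents of $\RR$. It does not define multiplication, since $e^{(\log x)^2}$ is not polynomially bounded. It defines a field on $J=\R$, obtained by pulling back the real field along $u\mapsto e^u-e^{-u}$. Hence $\Log\RR$ is admissible. In this case (A) is Miller's theorem \cite{Mi}, and (B) follows from the o-minimality of $(\RR,\exp)$, proved in \cite{Sp}.

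From now on $\MM$ is admissible, except in theorem \ref{thm:dichotomy}.

\begin{lemma}\label{lem:slopes}
The functions of a definable family $f_a:\R\to\R$ have finitely many slopes.
\end{lemma}

\begin{proof}
If $\lambda(a)$ is the slope of $f_a$, then $\lambda(a)x=\lim_{t\to\infty}(f_a(t+x)-f_a(t))$ is a definable function of $(a,x)$. If there are infinitely many slopes, they contain an interval $I$, and multiplication is definable on $I\times\R$. A rational affine change of the first variable gives it on $[0,1]\times\R$. For $s>1$, we have $y=sx$ if and only if $s's=1$ and $s'y=x$ for some $s'\in[0,1]$. So multiplication is definable, a contradiction.
\end{proof}

A map $h:\R^n\to\R^n$ is an \term{$\eps$-push} if there is a definable homeomorphism $(x,s)\mapsto(h_s(x),s)$ of $\R^n\times[0,1]$ with
$$h_0=\id,\qquad h_1=h,\qquad |h_s(x)-x|\le\eps\ \mbox{ for all }x,s.$$
The composition of an $\eps$-push and an $\eps'$-push is an $(\eps+\eps')$-push. We use the same definition in elementary extensions.

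\subsection{A saturated extension}

Fix a $\kappa$-saturated elementary extension $\F$ of $(\MM,\cdot)$, where $\kappa$ exceeds the cardinality of the language. A subset of $\F^n$ is called \term{definable} if it is definable, with parameters, in the language of $\MM$. The multiplication of $\F$ is only used to speak about lines and convex sets. By \term{transfer} we mean that $\R$ and $\F$ satisfy the same sentences.

An element of $\F^n$ is \term{finite} if its norm is less than some integer. It then differs by an infinitesimal from a unique point of $\R^n$, its \term{standard part} $\st(x)$. Two points are in the same \term{galaxy} if their difference is finite. We need the Marker--Steinhorn theorem \cite{MaS}, in its uniform version.

\begin{itemize}
\item[(D)] If $(X_b)$ is a definable family of subsets of $\F^n$, the sets $X_b\cap\R^n$ all belong to one family definable in $\MM$.
\end{itemize}

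The uniformity follows from the usual statement by compactness. Indeed that statement holds for every o-minimal structure that is Dedekind complete in an elementary extension, and such pairs form an elementary class.

\section{Definable sets at large scale}\label{sec:large}

\subsection{Initial sets}

The first lemma replaces the orthogonality between the residue field and the value group proved in \cite{Dr97}.

\begin{lemma}\label{lem:galaxies}
If $u:X\to\F^n$ is definable, with $X\subset\F^m$, then $u(X\cap\R^m)$ meets finitely many galaxies.
\end{lemma}

\begin{proof}
We may suppose $X=\F^m$ and $n=1$. By (D), the relation ``$u(s)-u(s')$ is finite'' is an equivalence relation on $\R^m$ definable in $\MM$. Suppose that it has infinitely many classes. A definable set of representatives then contains an injectively parametrized definable arc. We compose $u$ with this arc, apply the monotonicity theorem, and change the sign if necessary. Now $u$ is increasing on an interval $[\alpha,\beta]\subset\F$ with real endpoints $\alpha<\beta$, and it sends distinct real points to distinct galaxies. So, for all real numbers $t$ and $\eta\in(0,\beta-\alpha]$,
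\begin{equation}\label{eq:steep}
u(s+\eta)-u(s)\ge t\qquad\mbox{for all } s\in[\alpha,\beta-\eta],
\end{equation}
because $[s,s+\eta]$ contains two real points.

Write $u=U(\cdot,b)$, with $U$ definable in $\MM$. By transfer and definable choice, there is a real parameter $b(\eta,t)$, definable in $\MM$, such that $U(\cdot,b(\eta,t))$ satisfies (\ref{eq:steep}). Put
$$f_\eta(t)=U(\beta,b(\eta,t))-U(\alpha,b(\eta,t)).$$
For $\eta=(\beta-\alpha)/N$ we get $f_\eta(t)\ge Nt$. The slopes of this family are unbounded, contradicting lemma \ref{lem:slopes}.
\end{proof}

Let $A\subset\F^n$ be definable. The \term{initial set} of $A$ at $a\in\F^n$ is
$$\ini_a(A)=\{x\in\R^n \mid d(a+x,A)<r\mbox{ for all real }r>0\}.$$
It is closed, and it consists of the standard parts of the finite points of $A-a$. This is the additive form of the initial sets of \cite{Al} and \cite{BT}. By (D), the initial sets of $A$ belong to one family definable in $\MM$.

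\begin{proposition}\label{prop:initial}
A definable set $A\subset\F^n$ has finitely many initial sets up to translation. If $\dim A<n$, they all have dimension less than $n$.
\end{proposition}

\begin{proof}
Let $(W_b)$ be a family definable in $\MM$ that contains the initial sets, and let $B$ be the set of the real parameters $b$ for which $W_b$ is one of them. Interpret the family in $\F$. Let $\Theta(a,b,N,\eta)$ say that every point of norm at most $N$ of either of the sets $A-a$ and $W_b$ lies in the $\eta$-neighborhood of the other.

If $b\in B$ and $W_b=\ini_a(A)$, then $\Theta(a,b,N,\eta)$ holds for all real $N,\eta>0$, as $W_b$ is closed. By saturation there are a positive infinite $N_0$ and a positive infinitesimal $\eta_0$ such that $\exists a\,\Theta(a,b,N_0,\eta_0)$ holds for all $b\in B$. Choose a witness $a=u(b)$ definably, wherever one exists. Then $\ini_{u(b)}(A)=W_b$ for $b\in B$. The points $u(b)$ lie in finitely many galaxies by lemma \ref{lem:galaxies}, and the initial sets at two points of one galaxy are translates of each other. This proves the first assertion.

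Suppose that $\dim A<n$ and that $\ini_a(A)$ contains a closed $n$-dimensional box $Q$. By transfer and definable choice, $\MM$ defines a family $(X_t)_{t>0}$ of sets of dimension less than $n$ such that $Q$ lies in the $t$-neighborhood of $X_t$. The set $\{(x,t) \mid t>0,\ x\in X_t\}$ has dimension at most $n$, so its frontier has dimension less than $n$. But this frontier contains $Q\times\{0\}$.
\end{proof}

A line is \term{vertical} if it is parallel to the last coordinate axis.

\begin{corollary}\label{cor:direction}
Let $Y\subset\F^n$ be definable, with $\dim Y<n$. After a change of coordinates in $GL_n(\Q)$, the following properties hold.
\begin{enumerate}
\item Every vertical line meets $Y$ in a finite set.
\item For every real $\eta>0$ there is a real $\delta>0$ such that the $2\delta$-neighborhood of $Y$ contains no vertical segment of length $\eta$.
\end{enumerate}
\end{corollary}

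\begin{proof}
Choose finitely many initial sets of $Y$ representing all of them up to translation. Let $Y'$ be the union of $Y$ and of their extensions to $\F$, so that $\dim Y'<n$. Consider the set of the $w\in\F^{n-1}$ such that some line with direction $(w,1)$ meets $Y'$ in an infinite set. It is definable with the help of multiplication, and it has dimension less than $n-1$ by (B) and the good directions lemma \cite[chap.~7, (4.2)]{Dr}. So it does not contain $\Q^{n-1}$. Indeed a set definable in an o-minimal structure on $\F$ and containing $\Q^m$ has dimension $m$, as one sees by applying induction to the set of points of $\F^{m-1}$ with infinite fiber.

Take a rational $w$ outside this set and make $(w,1)$ vertical. Then the first property holds, and no initial set of $Y$ contains a vertical segment of positive length. If the second property failed for some $\eta$, saturation would give a vertical segment of length $\eta$ lying in the $r$-neighborhood of $Y$ for all real $r>0$. The initial set at one of its endpoints would contain a vertical segment of length $\eta$.
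\end{proof}

\subsection{Semi-linear approximation}\label{subsec:approx}

When $\MM=\Log\RR$, the results of this subsection can also be obtained from the preparation theorem of \cite{DS}. A function has \term{finite oscillation} on a set if the differences of its values there are bounded by an integer.

\begin{lemma}\label{lem:onevar}
Let $f:\F\to\F$ be definable and $1$-Lipschitz. Then $\F$ is a finite union of points and intervals, on each of which $f(t)-\lambda t$ has finite oscillation for some $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Call a subset of $\F$ good if it is a finite union of this kind. For a real $s\in[-1,1]$ and an integer $k\ge1$, put
$$X(s,k)=\{t\in\F \mid |f(t+1)-f(t)-s|<1/k\}.$$
By compactness of $[-1,1]$, it suffices to show that for every $s$ some $X(s,k)$ is good. Suppose that this fails for $s$.

Intervals of finite length are good, so every $X(s,k)$ contains an interval of infinite length. By saturation there is $a$ such that $a+j\in X(s,k)$ for all $j\in\N$ and all $k$. The real function $x\mapsto\st(f(a+x)-f(a))$ is definable in $\MM$ by (D), and its value at $j\in\N$ is $sj$. By (A), $s\in\Lambda$.

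Hence $g(t)=f(t)-st$ is definable and $2$-Lipschitz. As $X(s,k)$ is not good, it contains an interval $[t_0,t_1]$ on which $g$ is strictly monotone and $|g(t_1)-g(t_0)|\ge k$. By saturation one interval has these properties for all $k$. On it $g(t+1)-g(t)$ is infinitesimal. Therefore $|g(t')-g(t)|<3$ whenever $t,t'\in[t_0,t_1]$ are in the same galaxy. Let $u(y)$ be the point $t\in[t_0,t_1]$ with $|g(t)-g(t_0)|=y$. The points $u(3j)$, $j\in\N$, lie in distinct galaxies, contradicting lemma \ref{lem:galaxies}.
\end{proof}

\begin{lemma}\label{lem:curves}
Let $X\subset\F^n$ be definable, with $\dim X\le1$, and let $\eps>0$ be real. Then $X$ is $\eps$-close to a finite union of closed segments, possibly reduced to points, and closed half-lines, with directions in $\Lambda^n$.
\end{lemma}

\begin{proof}
Split $X$ into points and arcs along which all the coordinates are monotone. On one arc, after changes of sign, they are non-decreasing, and so they are $1$-Lipschitz functions of their sum. Extend these functions to $\F$ by constants and apply lemma \ref{lem:onevar}. It follows that, for some integer $N$, the set $X$ lies in the $N$-neighborhood of finitely many lines with directions in $\Lambda^n$. Taking finitely many translates of each line, we get a union of lines $Z$ whose $\eps$-neighborhood contains $X$. The set $\{z\in Z \mid d(z,X)\le\eps\}$ has the required form, by o-minimality.
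\end{proof}

We need to keep track of the constant terms of the inequalities. Let $\K$ be an elementary substructure of $\F$ for the language of $\MM$. Fix a $\Lambda$-vector subspace $D\subset\K$ that contains $\R$ and is a complement of the subspace of the infinitesimals of $\K$. A subset of $\F^n$ is \term{semi-linear over $D$} if it is a finite Boolean combination of half-spaces $\lambda\cdot x\le c$, with $\lambda\in\Lambda^n$ and $c\in D$. A function is semi-linear over $D$ if its graph is. By Fourier--Motzkin elimination, these sets are stable under projections, hence under first order definitions.

\begin{proposition}\label{prop:approx}
Let $X\subset\F^m$ and $f:X\to\F^n$ be definable over $\K$, and let $\eps>0$ be real. Then $f(X)$ is $\eps$-close to a set that is semi-linear over $D$.
\end{proposition}

\begin{proof}
We use induction on $m$, for all $n$ at once. If $m=0$, then $f(X)$ is empty or is a point of $\K^n$, and such a point is infinitesimally close to a point of $D^n$.

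Let $m>0$ and let $X'$ be the projection of $X$ to $\F^{m-1}$. Call a pattern a finite list $\lambda_1,\dots,\lambda_N\in\Lambda^n$ in which every entry is marked as a segment or as a half-line. For a parameter $c=(z_i,r_i)_{i\le N}\in\F^{N(n+1)}$, let $S_c$ be the union of the sets
$$z_i+[0,|r_i|]\,\lambda_i\qquad\mbox{or}\qquad z_i+[0,\infty)\,\lambda_i,$$
according to the marks. There is a positive integer $L$, depending on the pattern, such that $S_c$ and $S_{c'}$ are $L|c-c'|$-close.

For $x\in X'$, the image under $f$ of the fiber of $X$ over $x$ has dimension at most $1$. By lemma \ref{lem:curves}, it is $\frac\eps2$-close to $S_c$ for some pattern and some $c$. For a fixed pattern, this condition on $x$ is definable over $\K$. By saturation finitely many patterns suffice, and after partitioning $X'$ we may suppose that one does. Choose $c=c(x)$ definably over $\K$. By induction, $c(X')$ is $\frac{\eps}{2L}$-close to a set $S'$ that is semi-linear over $D$. Then $\bigcup_{c\in S'}S_c$ is semi-linear over $D$ and $\eps$-close to $f(X)$.
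\end{proof}

\begin{lemma}\label{lem:linear}
The following facts hold for sets and functions semi-linear over $D$.
\begin{enumerate}
\item A continuous function that is positive on a closed set is bounded below there by a positive real number.
\item Every non-empty closed convex polyhedron in $\F^n$ is the image of a continuous semi-linear retraction of $\F^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case the graph over the closed set is a finite union of closed convex polyhedra. By Fourier--Motzkin elimination, the set of values is closed and semi-linear over $D$. If it is non-empty, its minimum is a positive element of $D$, and so it is not infinitesimal.

In the second case write the polyhedron as $\{z \mid \lambda_i\cdot z\le c_i\mbox{ for all }i\}$. Send $x$ to the point $z$ of the polyhedron such that $x-z$ is a non-negative combination of the $\lambda_i$ with $\lambda_i\cdot z=c_i$. Over $\R$ this semi-linear condition defines the Euclidean nearest point map, which is a continuous retraction. We conclude by transfer.
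\end{proof}

\section{Amoebas of definable sets}\label{sec:poly}

\subsection{Construction of the isotopy}

We keep $\K$ and $D$ as in subsection \ref{subsec:approx}.

\begin{proposition}\label{prop:push}
Let $A_1,\dots,A_k\subset\F^n$ be definable over $\K$, and let $\eps>0$ be real. There is an $\eps$-push $h$, with isotopy definable over $\K$, such that all the sets $h^{-1}(A_i)$ are semi-linear over $D$.
\end{proposition}

\begin{proof}
In this proof, definable means definable over $\K$, and semi-linear means semi-linear over $D$. We use induction on $n$, the case $n=0$ being trivial.

Let $Y$ be the union of the topological boundaries of the $A_i$. It is closed and $\dim Y<n$. Choose coordinates $(x,y)\in\F^{n-1}\times\F$ as in corollary \ref{cor:direction}. This changes the norm by a bounded factor that does not depend on $\eps$. So it suffices to construct a $57\eta$-push for every small real $\eta>0$. We suppose $55\eta\le1$ and $[0,44\eta]\subset J$. Let $\delta\le\eta$ be given by corollary \ref{cor:direction}, and fix an integer $L\ge\eta/\delta$.

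\medskip
\emph{Step 1. We cover $Y$ by graphs of continuous functions on $\F^{n-1}$.}
Take a cell decomposition adapted to $Y$. By induction there is a $\delta$-push $\phi$ of $\F^{n-1}$ under which the cells of the base have semi-linear preimages. Replace $Y$ and the $A_i$ by their preimages under $\phi\times\id$. Now the $\delta$-neighborhood of $Y$ contains no vertical segment of length $\eta$. Moreover $Y$ is a finite union of graphs of continuous definable functions $g:\sigma\to\F$, where $\sigma$ is a relatively open convex semi-linear polyhedron.

Fix one of these functions. If $x,x'\in\sigma$ and $|x-x'|\le\delta$, then $g$ takes every value between $g(x)$ and $g(x')$ on the segment $[x,x']$. The vertical segment from $(x,g(x))$ to $(x,g(x'))$ therefore lies in the $\delta$-neighborhood of $Y$, and $|g(x)-g(x')|\le\eta$. It follows that
\begin{equation}\label{eq:coarse}
|g(x)-g(x')|\le\eta+L|x-x'|\qquad\mbox{for all }x,x'\in\sigma.
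\end{equation}
Indeed, over $\R$ this implication holds for every function on a convex set, by subdividing the segment, and it transfers to definable functions over $\F$.

By (\ref{eq:coarse}), $g$ has a lower and an upper limit in $\F$ at every $x\in\overline\sigma$. By convexity, every value $y$ strictly between them is taken arbitrarily near $x$, so $(x,y)\in Y$. As vertical lines meet $Y$ in finite sets, the two limits agree. Thus $g$ extends continuously to $\overline\sigma$.

By proposition \ref{prop:approx}, the graph of $g|_\sigma$ is $\frac{\eta}{L+1}$-close to a semi-linear set $S$. As in McShane's extension formula, put
$$p(x)=\inf\{y'+L|x-x'| \mid (x',y')\in S\}.$$
Replacing $S$ by the graph changes this infimum by at most $\eta$. For $x\in\sigma$ the new infimum lies in $[g(x)-\eta,g(x)]$, by (\ref{eq:coarse}). Hence $p$ is a semi-linear $L$-Lipschitz function on $\F^{n-1}$, and $|g-p|\le2\eta$ on $\overline\sigma$. If $r$ is the retraction onto $\overline\sigma$ of lemma \ref{lem:linear}, then $f=p+(g-p)\circ r$ is a continuous definable extension of $g$ to $\F^{n-1}$, and $|f-p|\le2\eta$.

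We do this for every $g$, and we add the pair $f=p=0$ so that the list is not empty. Sorting the two lists pointwise, we get continuous definable functions $f_1\le\dots\le f_m$ whose graphs cover $Y$, and semi-linear $L$-Lipschitz functions $p_1\le\dots\le p_m$ with $|f_j-p_j|\le2\eta$.

\medskip
\emph{Step 2. We straighten the base again.}
Take a cell decomposition adapted to the $A_i$ and to the graphs of the $f_j$. Over a cell of the base, two of these graphs are equal or disjoint. The open bands that they determine, including the lowest and the highest one, are definably connected and miss $Y$. So every $A_i$ is a union of graphs and bands over cells of the base.

By induction there is an $(\eta/L)$-push $\phi'$ of $\F^{n-1}$ under which these cells have semi-linear preimages. Replace the $A_i$ by their preimages under $\phi'\times\id$, replace $f_j$ by $f_j\circ\phi'$, and keep the $p_j$. Now
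$$|f_j-p_j|\le3\eta,$$
the closed sets $E_j=\{f_j=f_{j+1}\}$ are semi-linear, and every $A_i$ is a finite union of graphs and bands of the $f_j$ over semi-linear sets.

\medskip
\emph{Step 3. We construct continuous semi-linear functions $\ell_1\le\dots\le\ell_m$ with}
\begin{equation}\label{eq:ell}
\{\ell_j=\ell_{j+1}\}=E_j\qquad\mbox{and}\qquad|\ell_j-f_j|\le11\eta.
\end{equation}
The error must not grow with $m$, because $m$ depends on $\eta$. For $1\le l<m$ put
$$\chi_l=\min(\eta,d(\cdot,E_l)),\qquad q_l=\max(p_{l+1}-p_l-6\eta,\,0)+M\chi_l,$$
where $M$ is a positive integer. Both functions are continuous, semi-linear and non-negative, and they vanish exactly on $E_l$. We claim that, for $M$ large,
\begin{equation}\label{eq:penalty}
p_i-p_j\le7\eta+\sum_{j\le l<i}q_l\qquad\mbox{for all }j<i.
\end{equation}
It suffices to check this on the closed semi-linear set $\{p_i-p_j\ge7\eta\}$. There $f_i>f_j$, so $\sum_{j\le l<i}\chi_l>0$. By lemma \ref{lem:linear}, a large integer $M$ satisfies $M\sum_{j\le l<i}\chi_l\ge6m\eta$ on this set. The first terms of the $q_l$ add up to at least $p_i-p_j-6m\eta$, and the claim follows.

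Now define, with empty sums equal to zero,
$$\ell_j=\max_{1\le i\le m}\Big(p_i-\sum_{j\le l<i}q_l\Big)+\frac1m\sum_{l<j}\chi_l.$$
By (\ref{eq:penalty}) we have $p_j\le\ell_j\le p_j+8\eta$. When $j$ is replaced by $j+1$, every term of the maximum increases by $0$ or by $q_j$, and the last summand increases by $\chi_j/m$. This proves (\ref{eq:ell}).

\medskip
\emph{Step 4. We move the graphs of the $\ell_j$ onto those of the $f_j$.}
Let $a,b>0$ satisfy $|a-b|\le22\eta$, and put $c=\max(a,b,44\eta)-44\eta$. Then $a-c$ and $b-c$ lie in $(0,44\eta]$. Using the field on $J$, define
$$\beta_{a,b}(y)=\begin{cases}y&\mbox{if }0\le y\le c,\\
c+\big((y-c)\otimes(b-c)\oslash(a-c)\big)&\mbox{if }c\le y\le a.\end{cases}$$
This is an increasing bijection $[0,a]\to[0,b]$. It is definable and continuous in $(a,b,y)$, and it moves points by at most $44\eta$.

For $x\in\F^{n-1}$, let $\theta_x:\F\to\F$ send each $\ell_j(x)$ to $f_j(x)$. This is consistent by (\ref{eq:ell}). Below $\ell_1(x)$ and above $\ell_m(x)$, extend it by translations. If $\ell_j(x)<y<\ell_{j+1}(x)$, put
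$$\theta_x(y)=f_j(x)+\beta_{a,b}(y-\ell_j(x)),$$
where $a=\ell_{j+1}(x)-\ell_j(x)$ and $b=f_{j+1}(x)-f_j(x)$. Then $\theta_x$ is an increasing bijection and $|\theta_x(y)-y|\le55\eta$. The function $\theta_x(y)$ is continuous in $(x,y)$ on each closed band $\ell_j\le y\le\ell_{j+1}$. This is clear when $x\notin E_j$, and when $x\in E_j$ it follows from $f_j\le\theta\le f_{j+1}$. So it is continuous everywhere.

For $s\in[0,1]$, let $\theta_{x,s}(y)$ be the median of $y-s$, $\theta_x(y)$ and $y+s$. It is continuous in $(x,y,s)$ and it is an increasing bijection in $y$, so its inverse in $y$ is also jointly continuous. It equals $y$ for $s=0$ and $\theta_x(y)$ for $s=1$. Hence $\psi(x,y)=(x,\theta_x(y))$ is a $55\eta$-push.

The sets $\psi^{-1}(A_i)$ are finite unions of graphs and bands of the $\ell_j$ over semi-linear sets, so they are semi-linear. For the original sets, $(\phi\times\id)\circ(\phi'\times\id)\circ\psi$ is the required $57\eta$-push.
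\end{proof}

\subsection{Polyhedral structure}

\begin{theorem}\label{thm:main}
Let $A_1,\dots,A_k\subset\R^n$ be definable in an admissible structure, and let $\eps>0$. There are $\Lambda$-semi-linear sets $P_1,\dots,P_k$ and an $\eps$-push $h$ of $\R^n$ such that $h(P_i)=A_i$ for all $i$.

In particular, this holds for the amoebas $A_i=\Log(V_i)$ of sets $V_i\subset(\R_{>0})^n$ definable in any polynomially bounded o-minimal expansion of the real field with field of exponents $\Lambda$.
\end{theorem}

\begin{proof}
Apply proposition \ref{prop:push} with $\K=D=\R$, and transfer.
\end{proof}

We recover \cite[thm.~3.11]{Al}, together with the rate of convergence.

\begin{corollary}\label{cor:limit}
Suppose that $\Log(V)$ is non-empty and definable in an admissible structure. Then $\Am_0(V)$ is a finite union of $\Lambda$-semi-linear closed convex cones of dimension at most $\dim V$. The Hausdorff distance between $\Am_t(V)$ and $\Am_0(V)$ is $c/|\log t|$, for a constant $c<\infty$.
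\end{corollary}

\begin{proof}
Write $\Log(V)=h(P)$ as in the theorem. Then $\dim P=\dim V$. The closure of $P$ is a finite union of convex polyhedra, and each of them is the sum of a compact set and of its recession cone. So $\Log(V)$ is at a finite Hausdorff distance $c$ from the union of these cones. Rescaling gives all the assertions.
\end{proof}

The uniform bound on $h$ cannot be replaced by one that tends to zero at infinity. For example, let $V=\{y=1\}\cup\{y=1+x\}\subset(\R_{>0})^2$. The two components of $\Log(V)$ are at distance zero. Their preimages under $h$ are disjoint closed semi-linear sets, so they are at positive distance. The same example shows that $h^{-1}$ cannot in general be uniformly continuous, and in particular $h$ cannot be bi-Lipschitz. We do not know whether $h$ alone can always be chosen Lipschitz.

The next theorem determines exactly the o-minimal structures whose sets are polyhedral. By (A), its first condition says that the corresponding structure on $(\R_{>0},<,\cdot)$ is polynomially bounded.

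\begin{theorem}\label{thm:dichotomy}
For an arbitrary o-minimal expansion $\MM$ of $(\R,<,+)$, the following are equivalent.
\begin{enumerate}
\item $\MM$ does not define the multiplication of $\R$.
\item For every $\eps>0$, every definable set is the image of an $\R$-semi-linear set under an $\eps$-push.
\item The asymptotic cone of every definable set is a finite union of convex polyhedral cones.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the first condition. By (C), either all the definable sets are $\R$-semi-linear, or $\MM$ is admissible and theorem \ref{thm:main} applies. So the second condition holds. It implies the third one as in corollary \ref{cor:limit}. Finally, if multiplication is definable, so is the cone $x^2+y^2=z^2$, and the third condition fails.
\end{proof}

\subsection{Patchworking families}

For simplicity we state the next two theorems for one set. The proofs are the same for finitely many.

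\begin{theorem}\label{thm:families}
Let $(A_a)_{a\in B}$ be a family of subsets of $\R^n$ definable in an admissible structure, and let $\eps>0$. There is a finite definable partition of $B$ such that, on each part, there are a definable family of $\eps$-pushes $h_a$, vectors $\lambda_1,\dots,\lambda_N\in\Lambda^n$ and definable functions $c_1,\dots,c_N$ for which $h_a^{-1}(A_a)$ is a fixed Boolean combination of the half-spaces $\lambda_j\cdot x\le c_j(a)$.
\end{theorem}

\begin{proof}
Consider the data consisting of a formula for an isotopy, a finite list of vectors of $\Lambda^n$, and a Boolean combination. The set of the $a$ for which given data work, for some values of the parameters of the formula and of the constants $c_j$, is definable in $\MM$. By proposition \ref{prop:push} with $\K=\F$, the extensions of these sets cover the extension of $B$ to $\F$. By saturation finitely many of them cover it. Definable choice gives the parameters and the constants as functions of $a$.
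\end{proof}

For example, fix $n$, $\eps$, and the number and degrees of some polynomials. Every subset of $(\R_{>0})^n$ defined by sign conditions on such polynomials is carried onto a Boolean combination of $N$ inequalities $x^\alpha\le c\,x^\beta$ of degree at most $N$. The isotopy is semi-algebraic and multiplies the coordinates by factors in $[e^{-\eps},e^{\eps}]$, and $N$ does not depend on the coefficients. Our proof gives no explicit value for $N$.

For families with one parameter, the constants can be taken exactly affine.

\begin{theorem}\label{thm:patchwork}
Let $(A_\tau)_{\tau\in\R}$ be a family of subsets of $\R^n$ definable in an admissible structure, and let $\eps>0$. There are a $\Lambda$-semi-linear set $P\subset\R^{n+1}$ and a definable family of $\eps$-pushes $h_\tau$ such that, for all large $\tau$,
$$A_\tau=h_\tau(\{x \mid (x,\tau)\in P\}).$$
\end{theorem}

\begin{proof}
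Let $\omega\in\F$ be positive and infinite. Let $\K$ be the set of the values at $\omega$ of the functions definable in $\MM$. It is an elementary substructure, by definable choice. By (A) we can take $D=\R+\Lambda\omega$. A set that is semi-linear over $D$ is the fiber at $\omega$ of the extension of a $\Lambda$-semi-linear subset of $\R^{n+1}$. So proposition \ref{prop:push} gives the conclusion for $\tau=\omega$. By o-minimality, a formula with real parameters that holds at $\omega$ holds at all large real numbers.
\end{proof}

Take $\tau=-\log t$. Every patchworking family $(V_t)$ in the sense of \cite{Al}, over a polynomially bounded structure, is then isotopic for small $t$ to a fixed Boolean combination of inequalities $x^\lambda\le c\,t^\mu$. The isotopy moves the points of $\Am_t(V_t)$ by at most $\eps/|\log t|$.

\section{Uniqueness of the polyhedral model}\label{sec:unique}

We use two theorems of Shiota, valid in every o-minimal expansion of the real field.

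\begin{itemize}
\item[(E)] (First isotopy lemma, \cite[II.6.1]{Sh97}.) Let $X$ be a closed definable subset of $\R^m\times(a,b)$, with a finite Whitney stratification by definable $C^2$ manifolds. Suppose that the projection $X\to(a,b)$ is proper and is a submersion on every stratum. Then any two fibers are related by a definable homeomorphism that preserves the strata.
\item[(F)] (Hauptvermutung, \cite{Sh97}, \cite{Sh14}; this formulation is \cite[thm.~2.1]{Sh10}.) Let $X,X'$ be compact polyhedra with finitely many compact subpolyhedra $X_i,X_i'$. If a definable homeomorphism $X\to X'$ sends each $X_i$ onto $X_i'$, then a piecewise linear one does.
\end{itemize}

Statement (F) extends to semi-linear subsets that are not closed. Indeed, put $\partial Z=\overline Z\setminus Z$. Then $Z=\overline Z\setminus\partial Z$, and $\partial$ lowers the dimension. So it suffices to apply (F) to the closures of $Z,\partial Z,\partial\partial Z,\dots$

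\subsection{The compact core}

Let $P_1,\dots,P_k$ and $Q_1,\dots,Q_k$ be $\Lambda$-semi-linear subsets of $\R^n$. Consider the coordinate hyperplanes, and the hyperplanes $\lambda\cdot x=0$ for all the inequalities $\lambda\cdot x\le c$ that define these sets. They cut $\R^n$ into pointed cones. We subdivide these cones, without adding rays, to get a complete simplicial fan with generators $u_1,\dots,u_N\in\Lambda^n$. Every point is written uniquely as
$$x=\sum_j\nu_j(x)u_j,$$
where $\nu_j(x)\ge0$ and the $u_j$ with $\nu_j(x)>0$ span a cone of the fan. The map $\nu=(\nu_1,\dots,\nu_N)$ is $\Lambda$-semi-linear and Lipschitz. For $T\in(\R_{>0})^N$ we define the \term{core} $C$, its \term{sides} $F_j$, and a retraction $r:\R^n\to C$ by
$$C=\{x \mid \nu_j(x)\le T_j\mbox{ for all }j\},\qquad F_j=C\cap\{\nu_j=T_j\},$$
$$r(x)=\sum_j\min(\nu_j(x),T_j)\,u_j.$$
The core is a compact polyhedron. A \term{matching} is a homeomorphism $g$ of $C$ such that $g(F_j)=F_j$ and $g(P_i\cap C)=Q_i\cap C$ for all $i,j$.

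\begin{lemma}\label{lem:extend}
There is $T_0>0$ with the following property. If all the $T_j$ are at least $T_0$ and $g$ is a matching, then
$$\widehat g(x)=g(r(x))+x-r(x)$$
is a bounded homeomorphism of $\R^n$ that sends each $P_i$ onto $Q_i$.
\end{lemma}

\begin{proof}
Let $\lambda\cdot x\le c$ be one of the defining inequalities. On a cone of the fan we have $\lambda\cdot x=\pm\sum_j|\lambda\cdot u_j|\,\nu_j(x)$. If $\lambda\cdot x\ne\lambda\cdot r(x)$, then $\nu_j(x)>T_j$ for some $j$ with $\lambda\cdot u_j\ne0$. In that case the two numbers have the same sign, and absolute value at least $|\lambda\cdot u_j|\,T_0$. For large $T_0$ this exceeds $|c|$. Hence $x$ and $r(x)$ belong to the same sets $P_i$ and $Q_i$.

The vector $x-r(x)$ is a non-negative combination of the $u_j$ with $r(x)\in F_j$. For these indices $g(r(x))\in F_j$, so $u_j$ is a generator of the smallest cone containing $g(r(x))$. It follows that
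$$r(\widehat g(x))=g(r(x)),\qquad \widehat g(x)-r(\widehat g(x))=x-r(x).$$
Thus the map constructed from $g^{-1}$ is the inverse of $\widehat g$, and $\widehat g(P_i)=Q_i$. Finally, $|\widehat g(x)-x|$ is at most the diameter of $C$.
\end{proof}

In the next proof we interpolate between two systems of defining functions, as is done for the uniqueness of semi-algebraic neighborhoods in \cite{Du}. A volume estimate shows that, for most $T$, the interpolation meets no critical point.

\begin{lemma}\label{lem:matching}
Let $h$ be a bounded homeomorphism of $\R^n$ with $h(P_i)=Q_i$ for all $i$, definable in some o-minimal expansion of the real field. For some $T\in[T_0,\infty)^N$, there is a matching definable in that structure.
\end{lemma}

\begin{proof}
Definability refers here to the given structure. As $\nu$ is Lipschitz, the map $e=\nu\circ h-\nu$ satisfies $|e|\le E$ for some $E>0$. Identify $\R^n$ with the closed definable set
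$$G=\{(x,\nu(x),e(x)) \mid x\in\R^n\}\subset\R^{n+2N}.$$
Take a definable $C^2$ Whitney stratification of $G$ compatible with the $P_i$ (see \cite{DM}). For $z=(x,y,v)\in\R^{n+2N}$ and $s\in(-1,2)$ put $\Phi(z,s)=y+sv$. On $G$ we have $\Phi(\cdot,0)=\nu$ and $\Phi(\cdot,1)=\nu\circ h$.

Fix a stratum $S$ and a non-empty set $I\subset\{1,\dots,N\}$. A subscript $I$ denotes the projection to $\R^I$. Let $B\subset\R^I$ be the definable set of the points that are critical values of $\Phi_I(\cdot,s)|_S$ for some $s\in(-1,2)$. We claim that
\begin{equation}\label{eq:volume}
\operatorname{vol}(B\cap[0,\rho]^I)=O(\rho^{|I|-1})\qquad\mbox{as }\rho\to\infty.
\end{equation}
For $b\in B$, choose definably $s(b)$ and a corresponding critical point $z(b)\in S$. These maps are $C^1$ on a definable set $B'\subset B$, open in $\R^I$, such that $B\setminus B'$ has measure zero. Differentiating $\Phi_I(z(b),s(b))=b$ gives
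$$d_z\Phi_I\circ dz+v_I\,ds=\id.$$
Let $\xi\ne0$ be a linear form that vanishes on the image of the tangent space of $S$ under $d_z\Phi_I$. Then $\xi=\xi(v_I)\,ds$. Hence $\xi(v_I)\ne0$, and evaluating at $v_I$ gives $ds(v_I)=1$. So $\sum_{j\in I}|\partial_js|\ge1/E$ on $B'$. On the other hand, $s$ is bounded, and its number of intervals of monotonicity on lines parallel to the axes is uniformly bounded. By Fubini's theorem, the integral of $|\partial_js|$ over $B'\cap[0,\rho]^I$ is $O(\rho^{|I|-1})$. This proves (\ref{eq:volume}).

By (\ref{eq:volume}) there is $T\in[T_0,\infty)^N$ such that $T_I$ is a regular value of $\Phi_I(\cdot,s)|_S$, for all $S$, all non-empty $I$ and all $s\in(-1,2)$. Consider
$$X=\{(z,s)\in G\times(-1,2) \mid \Phi_j(z,s)\le T_j\mbox{ for all }j\}.$$
Partition $X$ according to the stratum of $z$ and to the set of the $j$ with $\Phi_j=T_j$. The map $\Phi$ is a submersion on the ambient space, so the signs of the $\Phi_j-T_j$ define a Whitney stratification of that space. By the choice of $T$, it is transverse to the product stratification of $G\times(-1,2)$. Hence our partition is a Whitney stratification. The choice of $T$ also makes $s$ a submersion on every stratum. The projection $X\to(-1,2)$ is proper, because $\nu_j\le T_j+2E$ on $X$.

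The fibers over $0$ and $1$ are $C$ and $h^{-1}(C)$. By (E) there is a definable homeomorphism between them that sends $F_j$ onto $h^{-1}(F_j)$, and $P_i\cap C$ onto $P_i\cap h^{-1}(C)=h^{-1}(Q_i\cap C)$. Its composition with $h$ is a matching.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:unique}
Let $\MM$ be admissible, and let $P_1,\dots,P_k$ and $Q_1,\dots,Q_k$ be $\Lambda$-semi-linear subsets of $\R^n$. Suppose that a bounded homeomorphism of $\R^n$, definable in some o-minimal expansion of the real field, sends each $P_i$ onto $Q_i$. Then there is such a bounded homeomorphism that is piecewise linear, and there is one that is definable in $\MM$.
\end{theorem}

\begin{proof}
By lemma \ref{lem:matching} and (F), there is a piecewise linear matching $g$. Lemma \ref{lem:extend} gives the first assertion.

As $r$ is definable in $\MM$, for the second assertion it suffices to find a matching definable in $\MM$. After a rational rescaling we may suppose $C\subset J^n$. The field on $J$ is Dedekind complete, hence isomorphic to the real field. Both $\MM$ and $(\MM,\cdot)$ induce o-minimal expansions of it. By the triangulation theorem \cite[chap.~8]{Dr}, there are homeomorphisms $\alpha,\alpha'$, definable in $\MM$, from $C$ onto compact polyhedra over this field. We take $\alpha$ compatible with the $F_j$ and the $P_i\cap C$, and $\alpha'$ compatible with the $F_j$ and the $Q_i\cap C$.

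The map $\alpha'\circ g\circ\alpha^{-1}$ is definable in $(\MM,\cdot)$. By (F), it can be replaced by a homeomorphism $\gamma$ that has the same effect on the marked subsets and is piecewise linear over the field $J$. Then $\gamma$ is definable in $\MM$, and $(\alpha')^{-1}\circ\gamma\circ\alpha$ is the required matching.
\end{proof}

A \term{polyhedral model} of a definable set $A\subset\R^n$ is a $\Lambda$-semi-linear set that is sent onto $A$ by a bounded definable homeomorphism of $\R^n$.

\begin{corollary}\label{cor:classification}
In an admissible structure, every definable set has a polyhedral model, unique up to bounded piecewise linear homeomorphisms of $\R^n$. Two definable subsets of $\R^n$ are related by a bounded definable homeomorphism if and only if their models are related by a bounded piecewise linear homeomorphism.
\end{corollary}

\begin{proof}
Existence is theorem \ref{thm:main}. Piecewise linear maps and maps definable in $\MM$ are all definable in the o-minimal structure $(\MM,\cdot)$. So the other assertions follow from theorem \ref{thm:unique}.
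\end{proof}

The model contains more information than the topology of the set and its logarithmic limit set together. For example, each of the curves $(x-1)(y-1)=\pm\frac12$ meets $(\R_{>0})^2$ in two arcs, and both have the union of the coordinate axes as logarithmic limit set. The arcs join the four half-axes in different pairs, so the models are not equivalent.

\section{Comparison with other constructions}\label{sec:comp}

\subsection{Non-archimedean amoebas}

Let $\RR$ be a polynomially bounded o-minimal expansion of the real field, and let $\mathbb L$ be an elementary extension of it. In the semi-algebraic case, $\mathbb L$ is any real closed field containing $\R$.

\begin{corollary}
For every definable set $V\subset(\mathbb L_{>0})^n$ there is a definable homeomorphism $H$ of $(\mathbb L_{>0})^n$, with $\frac12\le H_i(x)/x_i\le2$ for all $x$ and $i$, such that $H^{-1}(V)$ is a finite Boolean combination of inequalities $x^\lambda\le c$, with $\lambda\in\Lambda^n$ and $c\in\mathbb L_{>0}$.
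\end{corollary}

\begin{proof}
The set $V$ belongs to the extension of a family definable in $\RR$, whose parameters can be taken positive. Apply theorem \ref{thm:families} in $\Log\RR$, with $\eps=\log2$. In the original coordinates, its conclusion is a first order statement about $\RR$.
\end{proof}

The map $H$ preserves the valuations of the coordinates, for every convex valuation of any rank. So $V$, together with its map to the non-archimedean amoeba, is isomorphic to a binomial set with its own such map. The polyhedrality of the image of this map, studied in \cite{Al}, \cite{AGS}, \cite{JSY} and \cite{BT}, is a consequence.

\subsection{Complex algebraic sets}

The map
$$z\mapsto\big(|z_j|,\ 2+\operatorname{Re}z_j/|z_j|,\ 2+\operatorname{Im}z_j/|z_j|\big)_{j\le n}$$
is a closed semi-algebraic embedding of $(\mathbb C^*)^n$ in $(\R_{>0})^{3n}$. By theorem \ref{thm:main}, every algebraic subset of $(\mathbb C^*)^n$ is therefore homeomorphic to a closed $\Q$-semi-linear set, in such a way that its map to the amoeba differs by at most $\eps$ from a coordinate projection. Theorems \ref{thm:families} and \ref{thm:patchwork} make this uniform in families.

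The models given by Viro's patchworking \cite{Vi}, by its version in higher codimension \cite{RRS} and by phase tropical hypersurfaces \cite{KZ} are explicit, and they require non-degeneracy. Ours are not explicit, and they exist for every set and every degeneration.

\subsection{Triangulations}

Two earlier triangulation theorems also control the size of functions. Valette's Lipschitz triangulations \cite{Va} express definable functions, up to bounded factors, through the distances to the faces of the simplices. Darni\`ere's $p$-adic triangulation \cite{Da} makes semi-algebraic functions monomial up to units. In both, the complex has its own auxiliary coordinates. In theorem \ref{thm:main} the polyhedron lies in the same space as the amoeba, and the homeomorphism is ambient and uniformly close to the identity. This is why one polyhedron records both the embedded topology of the set and its logarithmic limit set.

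\end{document}
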